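\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{defi}{Definition}
\newtheorem{rmk}{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\zero}{\mathbf 0}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\SN}{SN}
\DeclareMathOperator{\Sig}{Sig}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\corank}{corank}
\DeclareMathOperator{\Law}{Law}
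\DeclareMathOperator{\CP}{CP}

\title[Sharp universality for invariant $p$-adic matrix products]{Sharp dynamical universality and all local limits for products of invariant $p$-adic random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We bound the total variation distance between the trajectory of the singular numbers of a product of independent $\GL_N(\Z_p)$-invariant matrices and a reflecting Poisson walk. The bound holds for all distributions and initial conditions, and is optimal up to a constant. It implies Van Peski's conjecture that convergence to the reflecting Poisson sea needs no hypothesis on the initial condition, in the bulk and also at the edge. For iid factors we find the exact domain of attraction of the sea, and classify all other local limits by a L\'evy--Khintchine theorem.
\end{abstract}

\maketitle

\section{Introduction}

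\subsection{Preface}
This paper determines the local behavior of long products of invariant $p$-adic random matrices. Fix a prime $p$, put $t=1/p$, and let $\Sig_N$ be the set of \emph{signatures} $\infty\ge\la_1\ge\dots\ge\la_N\ge0$ with integer or infinite parts. Every $A\in\Mat_N(\Z_p)$ equals $Up^\la V$ for some $U,V\in\GL_N(\Z_p)$ and a unique $\la\in\Sig_N$, where $p^\la=\diag(p^{\la_1},\dots,p^{\la_N})$ and $p^\infty=0$. The parts of $\SN(A):=\la$ are the \emph{singular numbers} of $A$. We call a random matrix \emph{invariant} if its law is preserved by left multiplication by $\GL_N(\Z_p)$, and study the process
\[
\SN(A_\tau\cdots A_1B),\qquad \tau=0,1,2,\dots,
\]
for independent invariant matrices $B,A_1,A_2,\dots$.

Van Peski \cite{VP} constructed a particle system, the \emph{reflecting Poisson sea}, and showed that it is the bulk and edge limit of this process under two hypotheses \cite[Theorems 1.4, 1.5 and 4.1]{VP}. The first is a tail condition on the coranks of the iid factors modulo $p$. The second is that the limiting initial condition $\mu$ satisfies $\mu_{-n}\to\infty$, which excludes the plain product $A_\tau\cdots A_1$. Using the exact formulas of \cite{VPloc}, he treated that product in the bulk for additive Haar matrices and for corners of Haar invertible matrices. He conjectured that the second hypothesis can always be removed \cite[Section 1.4]{VP}.

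Later progress on this limit has concerned matrices with iid entries. Nguyen and Van Peski \cite{NVP} proved universality of the single-time bulk limit for $n=O(e^{(\log N)^{1-\epsilon}})$ factors, and M\'esz\'aros \cite{Mes} extended the range to $\log n=o(N)$. Lvov \cite{Lvov} compared the whole sequence of cokernels modulo $p^d$ with the additive Haar model, in total variation and for exponentially many factors. In those works the cokernel of each factor is already close in law to that of a Haar matrix, whereas an invariant factor may have any singular numbers at all. Our results are about the invariant class, and do not cover general matrices with iid entries.

We prove the conjecture, show that the remaining condition on the coranks is necessary, and find all the limits which appear when it fails. These results rest on one nonasymptotic inequality, Theorem~\ref{thm:tv}.

\subsection{The reflecting Poisson sea}
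For $\nu\in\Sig_N$, let $\nu^{+j}$ be the signature obtained by adding $1$ to $\nu_j$ and reordering. The \emph{reflecting Poisson walk} $\cS^{\la,N}$ starts at $\la$ and jumps from $\nu$ to $\nu^{+j}$ at rate $t^j$, for $1\le j\le N$. We say that clock $j$ rings at such a jump. A coordinate of index $i$ can move only when a clock $j\ge i$ rings.

Limits are taken around an index $r_N$, in either of two regimes:
\[
\text{bulk: } r_N\to\infty,\ N-r_N\to\infty,\ I=\Z;\qquad\quad
\text{edge: } r_N=N,\ I=\Z_{\le0}.
\]
Let $\cX$ be the set of weakly decreasing maps $I\to\{0,1,\dots,\infty\}$. It is compact and metrizable under pointwise convergence. We embed $\Sig_N$ in $\cX$ by giving $\la_{r_N+i}$ the index $i\in I_N:=[1-r_N,N-r_N]$ and repeating the first and last parts outside $I_N$. Convergence of elements of $\Sig_N$, or of measures on it, always refers to this embedding.

The reflecting Poisson sea $\cS^\mu$ with initial condition $\mu\in\cX$ is denoted $\cS^{\mu,2\infty}$ or $\cS^{\mu,edge}$ in \cite{VP}. The only fact about it that we use is that
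\begin{equation}\label{eq:sea}
\cS^{\mu|_{I_N},N}(p^{r_N}T)\longrightarrow\cS^\mu(T)
\end{equation}
in finite-dimensional distribution. In the bulk this is \cite[Proposition 3.6]{VP}, and at the edge it is immediate from the construction in \cite[Section 3]{VP}.

\subsection{A nonasymptotic bound}
Write $\la_{>r}=(\la_{r+1},\dots,\la_N)$, and let $\len(\ka)$ be the number of positive parts of $\ka$, so that $\len(\SN(A))=\corank(A\bmod p)$. Define
\[
y_r(\ka)=p^{-r}\bigl(p^{\len(\ka)}-1\bigr),\qquad w_r(\ka)=\min(1,y_r(\ka)).
\]
Throughout, $C$ and $c$ are positive constants depending only on $p$.

\begin{thm}\label{thm:tv}
Let $1\le r<N$, and let $B,A_1,\dots,A_n\in\Mat_N(\Z_p)$ be independent and invariant, with $\SN(B)=\la$ fixed. Put $W_\tau=w_r(\SN(A_\tau))$ and $\Theta_\tau=p^r\sum_{s\le\tau}\E W_s$. Then
\begin{equation}\label{eq:tv}
d_{TV}\Bigl(\bigl(\SN(A_\tau\cdots A_1B)_{>r}\bigr)_{0\le\tau\le n},\ \bigl(\cS^{\la,N}(\Theta_\tau)_{>r}\bigr)_{0\le\tau\le n}\Bigr)\le C\sum_{\tau=1}^n\E W_\tau^2 .
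\end{equation}
This is optimal. For every $N,r,n$ and every choice of laws for the coranks of the $A_\tau$ modulo $p$, there are matrices as above for which the distance is at least $c\min(1,\sum_\tau\E W_\tau^2)$.
\end{thm}

The bound has the shape of Le Cam's Poisson approximation inequality \cite{LeCam}. It controls all times and all indices beyond $r$ at once, with no reduction modulo a power of $p$. If the coranks $X_\tau$ have $\E p^{2X_\tau}$ bounded, as for additive Haar matrices, the error is $O(np^{-2r})$. The approximation then holds for $o(p^{2r})$ factors, far beyond the time scale $p^r$ on which these singular numbers move in the Haar case.

\subsection{Universal bulk and edge limits}
For each $N$, let $A^{(N)}_\tau$, $\tau\ge1$, be iid invariant matrices in $\Mat_N(\Z_p)$, and let $\rho_N$ be the law of their singular numbers. Let $B^{(N)}$ be an independent invariant matrix with fixed singular numbers, and let $c_N\to\infty$ be any time scale. Set
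\[
\Lambda^{(N)}(T)=\SN\bigl(A^{(N)}_{\lfloor c_NT\rfloor}\cdots A^{(N)}_1B^{(N)}\bigr),\qquad W^{(N)}=w_{r_N}\bigl(\SN(A_1^{(N)})\bigr).
\]

\begin{thm}\label{thm:sea}
In the bulk and at the edge, the following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item $c_N\E[W^{(N)}]\to1$ and $c_N\E[(W^{(N)})^2]\to0$.
\item For every $\mu\in\cX$ and all $B^{(N)}$ with $\SN(B^{(N)})\to\mu$, we have $\Lambda^{(N)}\to\cS^\mu$ in finite-dimensional distribution.
\item For every $i\in I$,
\[
\Pr\Bigl(\corank\bigl(A^{(N)}_{\lfloor c_N\rfloor}\cdots A^{(N)}_1\bmod p\bigr)\ge r_N+i\Bigr)\to\Pr\bigl(\cS^{\zero}_i(1)\ge1\bigr).
\]
\end{enumerate}
\end{thm}

To compare with \cite{VP}, write $X_N=\corank(A_1^{(N)}\bmod p)$. The most general result there, Theorem 4.1, takes $c_N^{-1}=\E[W^{(N)};X_N\le r_N]$ and assumes $c_N\Pr(X_N>r_N-j)\to0$ for every $j$. These assumptions give (a), because
\[
\E[(W^{(N)})^2]\le t^j\,\E[W^{(N)}]+\Pr(X_N>r_N-j),
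\]
and the two limits in (a) force $c_N\to\infty$ by Jensen's inequality. Hence (a)$\Rightarrow$(b) contains the conjecture. The implication (c)$\Rightarrow$(b) says that the rank modulo $p$ at a single time already forces the whole dynamical limit.

\subsection{All other limits}
When (a) fails, a single factor of corank about $r_N$ may remain visible in the limit. The relevant information is carried by the finite measure
\[
\Gamma_N(d\ka)=c_N\,w_{r_N}(\ka)\,\rho_N(d\ka),
\]
regarded as a measure on $\cX$. For $\ka\in\cX$ put $w(\ka)=\min(1,p^{\sup\{i:\ka_i>0\}})$. This function is continuous and vanishes only at $\zero$.

We will show that multiplication of invariant matrices has a limit, which is a commutative convolution $*$ of measures on $\cX$. With it we attach a Markov process $\cS^{\mu,\Gamma}$ to each finite measure $\Gamma$ on $\cX$ (Definition~\ref{def:levy}). Informally, this process follows the reflecting Poisson sea at speed $\Gamma(\{\zero\})$, and in addition is convolved with $\ka\ne\zero$ at rate $\Gamma(d\ka)/w(\ka)$. In particular $\cS^{\mu,\delta_\zero}=\cS^\mu$.

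\begin{thm}\label{thm:levy}
The following hold in the bulk and at the edge.
\begin{enumerate}[label=(\roman*)]
\item If $\Gamma_N$ converges weakly to a finite measure $\Gamma$ and $\SN(B^{(N)})\to\mu$, then $\Lambda^{(N)}\to\cS^{\mu,\Gamma}$ in finite-dimensional distribution.
\item Conversely, suppose $\SN(A^{(N)}_{\lfloor c_N\rfloor}\cdots A^{(N)}_1)$ converges in distribution to a limit other than the constant signature $(\infty)_{i\in I}$. Then $\Gamma_N$ converges weakly to a finite measure.
\item Every finite measure $\Gamma$ on $\cX$ occurs in (i), and the law of $\cS^{\zero,\Gamma}(1)$ determines $\Gamma$.
\end{enumerate}
\end{thm}

Thus $\Gamma$ plays the part of the canonical measure in the classical theory of triangular arrays \cite{GK}, and Theorem~\ref{thm:sea}(a) is a Lindeberg condition. For fixed $N$, the singular numbers of isotropic processes with stationary independent increments were classified in \cite{VPdbm}, and all of them come from compound Poisson processes.

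\begin{example}
Let $\Pr(X\ge k)=p^{-\alpha k}$ for $k\ge0$, and let $\SN(A_1^{(N)})$ consist of $\min(X,N)$ ones followed by zeros. The limit is the sea for $\alpha>1$, with $c_N=p^{r_N}/\E[p^X-1]$, and for $\alpha=1$, with $c_N=p^{r_N}/((1-t)r_N)$. For $0<\alpha<1$ no time scale gives the sea. Instead $c_N=p^{\alpha r_N}$ gives a bulk limit with $\Gamma(\{\zero\})=0$, in which convolution with $(\one(i\le k))_{i\in\Z}$ occurs at rate $(1-p^{-\alpha})p^{-\alpha k}$ for each $k\in\Z$.
\end{example}

\begin{rmk}
The proofs hold over the ring of integers of any non-Archimedean local field. One reads $p$ as a uniformizer where it is a ring element, and as the size of the residue field where it is a real number.
\end{rmk}

\subsection{Outline of the proofs}
The argument of \cite{VP} compares Markov generators, and needs $\mu_{-n}\to\infty$ so that the relevant total jump rate is finite. We instead replace the factors one at a time, following Lindeberg \cite{Lin}; a replacement of factors is also used in \cite{Lvov}. The difficulty here is that a single factor is not close in total variation to its replacement, and their different effects on the first singular numbers could later reach index $r$.

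We overcome this by commutativity, which lets us apply the factor being replaced \emph{after} the whole future trajectory has been sampled. To first order, the factor then acts on the trajectory through one line in its kernel modulo $p$. The candidate lines lie in a few subspaces, whose number we bound uniformly in time with a Lyapunov function.

Section~\ref{sec:prelim} contains preliminaries. Section~\ref{sec:reduce} reduces \eqref{eq:tv} to a one-step expansion, which is proved in Section~\ref{sec:bounds} along with optimality. Section~\ref{sec:conv} constructs the convolution on $\cX$, Section~\ref{sec:levy} constructs and identifies the limit processes, and Section~\ref{sec:deduce} deduces the two limit theorems.

\section{Preliminaries on singular numbers and their convolution}\label{sec:prelim}

Every submodule $L\subset\Z_p^N$ has an \emph{adapted basis}: a basis $e_1,\dots,e_N$ of $\Z_p^N$ with $L=\bigoplus_i p^{\la_i}\Z_pe_i$ and $\la\in\Sig_N$. We write $\SN(L)=\la$, so that $\SN(M)=\SN(M\Z_p^N)$. Signatures are ordered coordinatewise, and $F_d\la=(\min(\la_i,d))_i$. A bar denotes reduction modulo $p$, and a vector $v$ is \emph{primitive} if $\bar v\ne0$. We use two standard facts about Smith normal form.
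\begin{enumerate}[label=(S\arabic*)]
\item If $\tilde L\subset L$ then $\SN(\tilde L)\ge\SN(L)$. Hence, using also transposition, $\SN(KM)\ge\SN(K)$ and $\SN(KM)\ge\SN(M)$ for $K,M\in\Mat_N(\Z_p)$.
\item $\SN(L+p^d\Z_p^N)=F_d\SN(L)$.
\end{enumerate}

From now on $U,U_1,U_2,\dots$ are independent Haar elements of $\GL_N(\Z_p)$. Define
\[
\la*\ka=\Law(\SN(p^\la Up^\ka)).
\]
We identify signatures with point masses and extend $*$ bilinearly to measures. For fixed $K$ and $M$, the law of $\SN(KUM)$ is $\SN(K)*\SN(M)$. So $*$ is associative with unit $0$, and it is commutative by transposition. On finite signatures it is the product of the spherical Hecke algebra \cite[Chapter V]{Mac}.

By (S1), a sample $\nu$ from $\la*\ka$ satisfies $\nu\ge\la$, and convolution preserves the stochastic order $\preceq$. By (S2), writing $F_d$ also for the pushforward,
\begin{equation}\label{eq:trunc}
F_d(\alpha*\beta)=F_d(F_d\alpha*\beta).
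\end{equation}
For independent invariant matrices we may insert an independent Haar matrix between any two consecutive factors. Therefore $\SN(A_\tau\cdots A_1B)$ is a Markov chain, whose kernel at step $\tau$ is $\nu\mapsto\nu*\Law(\SN(A_\tau))$.

\begin{lemma}\label{lem:line}
Let $e_a,\dots,e_N$ be a basis of a direct summand $E\subset\Z_p^N$, let $L_0=\bigoplus_{i\ge a}p^{\la_i}\Z_pe_i$ with $\la_a\ge\dots\ge\la_N$, and let $K\in\Mat_N(\Z_p)$.
\begin{enumerate}[label=(\alph*)]
\item If $\ker\bar K\cap\bar E=0$, then $\SN(KL_0)=\SN(L_0)$.
\item Suppose $\ker\bar K\cap\bar E$ is spanned by $\bar v$, where $v=e_j+\sum_{i>j}b_ie_i$, and that no primitive $u\in E$ has $Ku\equiv0\pmod{p^2}$. Then $\SN(KL_0)=\SN(L_0)^{+j}$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a) the vectors $Ke_i$ are independent modulo $p$, so they extend to a basis of $\Z_p^N$. In (b), replacing $e_j$ by $v$ does not change $L_0$. Put $f_j=p^{-1}Kv$ and $f_i=Ke_i$ for $i\ne j$. The $f_i$ with $i\neq j$ are independent modulo $p$. If $f_j\equiv\sum_{i\ne j}d_if_i\pmod p$, then $K(v-p\sum_{i\neq j} d_ie_i)\equiv0\pmod{p^2}$, which is excluded. So $f_a,\dots,f_N$ extend to a basis, and $KL_0=\bigoplus_{i\ge a} p^{\la_i+\one(i=j)}\Z_pf_i$.
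\end{proof}

The two parts of the next lemma are versions of \cite[Lemma 6.1]{VP} and of the main theorem of \cite{VPdbm}. Let $\omega=(1,0,\dots,0)$.

\begin{lemma}\label{lem:step}
\begin{enumerate}[label=(\alph*)]
\item If $\nu\sim\la*\ka$ and $0\le r\le N$, then $\Pr(\nu_{>r}\ne\la_{>r})\le w_r(\ka)$.
\item $\la*\omega$ is the law of $\la^{+j}$, where $j$ is chosen with probability $t^j/(t+\dots+t^N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), let $K=p^\ka U$ and let $E$ be spanned by the last $N-r$ standard basis vectors. If $\ker\bar K\cap\bar E=0$, then $\SN(Kp^\la)_{>r}=\la_{>r}$ by Lemma~\ref{lem:line}(a) and (S1). The expected number of nonzero vectors in $\ker\bar K\cap\bar E$ is
\[
(p^{N-r}-1)\frac{p^{\len(\ka)}-1}{p^N-1}\le y_r(\ka).
\]
For (b), apply Lemma~\ref{lem:line}(b) with $a=1$ and $K=p^\omega U$. The kernel of $\bar K$ is a uniform line, and $p^{N-j}$ lines have their first nonzero coordinate at $j$.
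\end{proof}

By (b), the reflecting walk is obtained by convolving with $\omega$ at the times of a Poisson process of rate $t+\dots+t^N$. In particular
\begin{equation}\label{eq:pi}
\Law(\cS^{\la,N}(\theta))=\la*\pi^N_\theta,\qquad\text{where }\pi_\theta^N:=\Law(\cS^{0,N}(\theta)).
\end{equation}
We write $(t;t)_\infty=\prod_{j\ge1}(1-t^j)$.

\begin{lemma}\label{lem:char}
For $0\le m<N$ and any probability measure $\rho$ on $\Sig_N$,
\[
(t;t)_\infty\,\rho^{*n}(\len\le m)\le\Bigl(1-\int w_{m+1}\,d\rho\Bigr)^n.
\]
\end{lemma}

\begin{proof}
Let $\phi(\ka)$ be the probability that $p^\ka U\bmod p$ is injective on a fixed subspace of codimension $m$. A composition is injective on a subspace exactly when the first map is injective on it and the second is injective on the image. Hence $\int\phi\,d(\la*\ka)=\phi(\la)\phi(\ka)$. Let $x=\len(\ka)$. Then $\phi(\ka)=0$ for $x>m$. For $x\le m$, revealing the images under $U$ of a basis one at a time gives
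\[
\phi(\ka)=\prod_{j=m+1}^N\frac{1-t^{j-x}}{1-t^j}.
\]
Keeping only the first factor for the upper bound, we get $(t;t)_\infty\one(x\le m)\le\phi(\ka)\le1-w_{m+1}(\ka)$. The lemma follows.
\end{proof}

\section{Reducing Theorem \ref{thm:tv} to a one-step expansion}\label{sec:reduce}

Fix $1\le r<N$. Let $\Psi$ be a function of a $\Sig_{N-r}$-valued path which depends on its values at finitely many times and satisfies $|\Psi|\le1$. Put
\[
h(\la)=\E\,\Psi\bigl(\cS^{\la,N}(\cdot)_{>r}\bigr),
\]
and write $h(\alpha)=\int h\,d\alpha$ for a measure $\alpha$. The constants below do not depend on the number or the size of the times involved in $\Psi$.

\begin{prop}\label{prop:expand}
For every $\Psi$ and $\la$ there is a number $D$, with $|D|\le C$, such that for all $\ka\in\Sig_N$,
\begin{equation}\label{eq:expand}
|h(\la*\ka)-h(\la)-D\,y_r(\ka)|\le C\,y_r(\ka)^2.
\end{equation}
\end{prop}

\begin{proof}[Proof of \eqref{eq:tv}, assuming Proposition~\ref{prop:expand}]
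Let $\ka$ have law $\rho$, and put $W=w_r(\ka)$ and $\theta=p^r\E W$. We first show that
\begin{equation}\label{eq:swap}
|h(\la*\rho)-h(\la*\pi^N_\theta)|\le C\,\E W^2\qquad\text{for all }\Psi\text{ and }\la.
\end{equation}
After enlarging $C$, \eqref{eq:expand} also holds with $w_r$ in place of $y_r$, since the left side is then at most $2+|D|$ whenever $y_r>1$. Hence
\begin{equation}\label{eq:rho}
|h(\la*\rho)-h(\la)-D\,\E W|\le C\,\E W^2.
\end{equation}

The length of $\cS^{0,N}$ jumps from $k$ to $k+1$ at rate $(t^k-t^N)/(p-1)$. So $V(s)=p^{\len(\cS^{0,N}(s))}-1$ has drift $1-t^N(V+1)$, and $V^2$ has drift at most $(p+1)V+p-1$. It follows that
\[
0\le\theta-\E V(\theta)\le t^N(\theta+\theta^2),\qquad \E V(\theta)^2\le p(\theta+\theta^2).
\]
The variable $W$ is either $0$ or at least $t^r$, so $t^{2r}(\theta+\theta^2)=t^r\E W+(\E W)^2\le2\E W^2$. Since $y_r(\cS^{0,N}(\theta))=t^rV(\theta)$ and $r\le N$, we obtain
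\[
\Bigl|\int y_r\,d\pi^N_\theta-\E W\Bigr|\le2\E W^2,\qquad\int y_r^2\,d\pi^N_\theta\le2p\,\E W^2.
\]
Integrating \eqref{eq:expand} against $\pi^N_\theta$ and comparing with \eqref{eq:rho} proves \eqref{eq:swap}.

Now let $\rho_\tau=\Law(\SN(A_\tau))$ and $\theta_\tau=p^r\E W_\tau$. For $0\le j\le n$, let $H_j$ be the Markov chain started at $\la$ whose step $\tau$ is convolution with $\rho_\tau$ if $\tau\le j$, and with $\pi^N_{\theta_\tau}$ if $\tau>j$. By \eqref{eq:pi}, the two processes in \eqref{eq:tv} are the coordinates beyond $r$ of $H_n$ and $H_0$.

Take a test function of these coordinates, bounded by $1$. The chains $H_j$ and $H_{j-1}$ have the same law up to time $j-1$, and we condition on this history. From time $j$ on, each chain is a reflecting walk sampled at the times $\Theta_\tau-\Theta_j$. The two conditional expectations of the test function are therefore $h(\nu*\rho_j)$ and $h(\nu*\pi^N_{\theta_j})$, where $\nu$ is the state at time $j-1$ and $\Psi$ depends on the history. They differ by at most $C\,\E W_j^2$ by \eqref{eq:swap}. Summing over $j$ gives \eqref{eq:tv}.
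\end{proof}

\section{Linear-algebraic bounds along a trajectory}\label{sec:bounds}

We keep $1\le r<N$ fixed. We first isolate the part of a module which controls its singular numbers beyond $r$.

\begin{defi}
A \emph{tail} of a submodule $L\subset\Z_p^N$ is a direct summand $E\subset\Z_p^N$ of rank $N-r+1$ such that $\SN(L\cap E)_i=\SN(L)_i$ for all $i\ge r$.
\end{defi}

The last $N-r+1$ vectors of an adapted basis span a tail. Any tail $E$ has a basis $e_r,\dots,e_N$ with $L\cap E=\bigoplus_{i\ge r}p^{\la_i}\Z_pe_i$, where $\la=\SN(L)$.

\begin{defi}
The \emph{height} of a line $\ell\subset\F_p^N$ in $L$ is the least $a\ge0$ such that $p^av\in L$ for some $v$ with $\bar v$ spanning $\ell$, or $\infty$ if there is none. Let $\la=\SN(L)$. If the height $a$ is less than $\la_r$, let $\Phi(L,\ell)$ be obtained from $\la_{>r}$ by adding $1$ to the first part equal to $a$. Otherwise let $\Phi(L,\ell)=\la_{>r}$.
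\end{defi}

In an adapted basis the height is $\la_j$, where $j$ is the first nonzero coordinate of $\ell$, so $\Phi$ is well defined. Say that $K$ is \emph{regular on $E$} if no primitive $u\in E$ has $Ku\equiv0\pmod{p^2}$.

\begin{lemma}\label{lem:phi}
Let $E$ be a tail of $L$, and let $K$ be regular on $E$.
\begin{enumerate}[label=(\alph*)]
\item If $\ker\bar K\cap\bar E=0$, then $\SN(KL)_{>r}=\SN(L)_{>r}$.
\item If $\ker\bar K\cap\bar E\subset\ell\subset\ker\bar K$ for a line $\ell$, then $\SN(KL)_{>r}=\Phi(L,\ell)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\la=\SN(L)$ and $L_0=L\cap E=\bigoplus_{i\ge r}p^{\la_i}\Z_pe_i$. For every integer $0\le d\le\la_r$,
\begin{equation}\label{eq:modd}
L_0+p^d\Z_p^N=L+p^d\Z_p^N,
\end{equation}
because one side contains the other and, by (S2), they have the same finite index.

By Lemma~\ref{lem:line}, $\SN(KL_0)$ is $\SN(L_0)$ or $\SN(L_0)^{+j}$ for some $j\ge r$. Either way its parts beyond $r$ are at most $\la_r$. We have $\SN(KL)\le\SN(KL_0)$ by (S1), and $F_d\SN(KL)=F_d\SN(KL_0)$ for all $d\le\la_r$ by \eqref{eq:modd}. Together these give $\SN(KL)_{>r}=\SN(KL_0)_{>r}$, which proves (a).

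If $\bar v$ spans $\ell$, the height of $\ell$ in $L$ is at most $a$ exactly when $p^av\in L+p^{a+1}\Z_p^N$. By \eqref{eq:modd}, the heights in $L$ and $L_0$ therefore agree whenever one of them is less than $\la_r$. If $\ell\not\subset\bar E$, its height in $L_0$ is infinite, so $\Phi(L,\ell)=\la_{>r}$ and (b) follows from (a). Otherwise $\ell$ is spanned by the reduction of some $e_j+\sum_{i>j}b_ie_i$ and has height $\la_j$ in $L_0$. Then $\Phi(L,\ell)=(\SN(L_0)^{+j})_{>r}$, and Lemma~\ref{lem:line}(b) gives (b).
\end{proof}

The next two lemmas show that few tails are needed along a whole trajectory.

\begin{lemma}\label{lem:tails}
Let $\tilde L\subset L$, with singular numbers $\tilde\la$ and $\la$.
\begin{enumerate}[label=(\alph*)]
\item If $\tilde\la_i=\la_i$ for all $i\ge r$, every tail of $\tilde L$ is a tail of $L$.
\item If $r\ge2$ and $\tilde\la_r+2\le\la_{r-1}<\infty$, all tails of $L$ and of $\tilde L$ have the same image modulo $p^2$.
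\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from $\SN(L)\le\SN(L\cap E)\le\SN(\tilde L\cap E)$. For (b), let $a=\tilde\la_r$ and $H=\{v\in\Z_p^N:p^av\in L\}$. We have $\la_i\le a$ for $i\ge r$ and $\la_i\ge a+2$ for $i<r$. An adapted basis thus shows that the image of $H$ modulo $p^2$ has $p^{2(N-r+1)}$ elements. Every tail of $L$ or $\tilde L$ lies in $H$ and has an image of this same size.
\end{proof}

\begin{lemma}\label{lem:gap}
Suppose $r\ge2$ and $\la_{r-1}<\infty$. Let $R$ count the jumps of $\cS^{\la,N}$, over all time, which move a coordinate of index at least $r$ and start from a state $\nu$ with $\nu_{r-1}-\nu_r\le2$. Then $\E R^2\le C$.
\end{lemma}

\begin{proof}
Put $u_i=(6/7)^{|i-r+1|}$. Let $g_i(\nu)=(2/3)^{\nu_i-\nu_{i+1}}$ if $1\le i<N$ and $\nu_i<\infty$, and let $g_i(\nu)=0$ otherwise. The function $f=\sum_iu_ig_i$ takes values in $[0,13]$. Fix $\nu$ and set
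\[
\Delta_j=3\bigl(f(\nu^{+j})-f(\nu)\bigr),\qquad\Delta^0_j=\tfrac32u_{j-1}g_{j-1}-u_jg_j .
\]
These agree if $\nu_j=\infty$, or if $j$ is the first index of a block of equal parts.

Consider a maximal block $\nu_s=\dots=\nu_e<\infty$ with $e>s$. Here $g_{s-1}\le2/3$ and $g_s=\dots=g_{e-1}=1$. For $s<j\le e$ we therefore have
\[
\Delta_j=\Delta_s\le u_{s-1}-u_s\le\frac{u_s}6,\qquad\Delta^0_j\ge\frac32u_{j-1}-u_j\ge\frac{u_{j-1}}3 .
\]
Since $t\le1/2$,
\[
\sum_{j=s+1}^et^j\Delta_j\le\frac{t^{s+1}u_s}3\le\sum_{j=s+1}^et^j\Delta_j^0 .
\]
Let $Q$ be the generator of the walk. Summing over blocks, we find for $\nu_{r-1}<\infty$ that
\[
3Qf(\nu)\le\sum_{j=1}^Nt^j\Delta^0_j=-\Bigl(1-\frac{3t}2\Bigr)\sum_it^iu_ig_i\le-\frac{t^{r-1}}9\,\one(\nu_{r-1}-\nu_r\le2).
\]

The jumps counted by $R$ occur at rate at most $\sum_{j\ge r}t^j\le t^{r-1}$ times this indicator, hence at rate at most $-27\,Qf$. Dynkin's formula gives $\E R\le27\cdot13=351$, from every starting state with $\la_{r-1}<\infty$. By the strong Markov property at the $k$th counted jump,
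\[
\E\binom R2=\sum_{k\ge1}\E(R-k)_+\le351\sum_{k\ge1}\Pr(R\ge k)\le351^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:expand}]
Let $P$ be a Poisson process of rate $t+\dots+t^N$, and put
\[
L_k=p^\la U_1p^\omega\cdots U_kp^\omega\,\Z_p^N,\qquad L(T)=L_{P(T)}.
\]
The modules $L_k$ decrease. By Lemma~\ref{lem:step}(b), for each fixed $K$ the process $\SN(KL(T))$ is a reflecting walk started at $\SN(Kp^\la)$. Take $K=p^\ka U$, independent of everything else, and set
\[
\psi=\Psi(\SN(KL(\cdot))_{>r}),\qquad\psi_0=\Psi(\SN(L(\cdot))_{>r}),\qquad\psi_\ell=\Psi(\Phi(L(\cdot),\ell)).
\]
Then $\E\psi=h(\la*\ka)$ and $\E\psi_0=h(\la)$.

\emph{Choice of tails.} Let $m$ be the value of $P$ at the last time on which $\Psi$ depends. We choose tails $E_k$ of $L_k$, for $0\le k\le m$, as functions of $(L_0,\dots,L_m)$. This sequence takes countably many values, so no measurability issue arises. If $r=1$ or $\la_{r-1}=\infty$, the span of the last $N-r+1$ standard basis vectors contains every $L_k$. We take it for each $E_k$, and put $G=1$.

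Otherwise choose $E_m$ arbitrarily and proceed backwards. If $L_{k-1}$ and $L_k$ have the same singular numbers at all indices $i\ge r$, take $E_{k-1}=E_k$, as Lemma~\ref{lem:tails}(a) allows. If not, take any tail of $L_{k-1}$. By Lemma~\ref{lem:tails}(b), the image modulo $p^2$ can change only at a jump of $\SN(L(\cdot))$ which is counted by $R$ in Lemma~\ref{lem:gap}. We put $G=R+1$. In both cases the $E_k$ have at most $G$ distinct images modulo $p^2$, and $\E G^2\le C$.

\emph{Second-order events.} Condition on $L(\cdot)$, and write $x=\len(\ka)$ and $y=y_r(\ka)$. Let $\cL$ be the set of lines contained in some $\bar E_k$, and let $Z$ be the number of them which lie in $\ker\bar K$. A given line lies in this kernel with probability $q=(p^x-1)/(p^N-1)$. Two distinct lines both do so with probability at most $q^2$, because $\GL_N(\F_p)$ is transitive on ordered pairs of distinct lines. The set $\cL$ contains at most a fraction $Gt^{r-1}$ of all lines, so
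\begin{equation}\label{eq:lines}
\frac{p^r|\cL|}{p^N-1}\le2G,\qquad\E[Z(Z-1)\mid L(\cdot)]\le(|\cL|q)^2\le4G^2y^2.
\end{equation}

Let $\mathcal B$ be the event that $K$ fails to be regular on some $E_k$. The matrix $p^\ka$ kills at most $p^{2x}-p^x\le2(p^x-1)^2$ primitive vectors of $(\Z/p^2\Z)^N$, and the image of each $E_k$ contains at most a fraction $t^{2r-2}$ of all primitive vectors. Hence
\begin{equation}\label{eq:deep}
\Pr(\mathcal B\mid L(\cdot))\le2p^2Gy^2.
\end{equation}

\emph{The expansion.} If $Z\le1$ and $\mathcal B$ does not occur, Lemma~\ref{lem:phi} applies to every $L_k$, with the same line when $Z=1$. It gives
\[
\psi=\psi_0+\sum_{\ell\in\cL}\one(\ell\subset\ker\bar K)\,(\psi_\ell-\psi_0).
\]
In any case the two sides differ by at most $2+2Z$. So they always differ by at most $4\cdot\one_{\mathcal B}+3Z(Z-1)$, whose expectation is at most $Cy^2$ by \eqref{eq:lines} and \eqref{eq:deep}. The expectation of the sum over $\ell$ is $Dy$, where
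\[
D=\frac{p^r}{p^N-1}\,\E\sum_{\ell\in\cL}(\psi_\ell-\psi_0).
\]
This number does not depend on $\ka$, and $|D|\le4\E G\le C$ by \eqref{eq:lines}.
\end{proof}

\begin{proof}[Proof of optimality in Theorem~\ref{thm:tv}]
Let $\la$ consist of $r$ infinite parts followed by zeros, and let $X_\tau$ have the prescribed corank laws. Consider two models: in the first, the $X_\tau$ positive singular numbers of $A_\tau$ all equal $1$, and in the second they all equal $\infty$. Both are compared with the same walk in \eqref{eq:tv}. It thus suffices to bound their distance from each other from below.

Let $\mathcal J$ be the event that, at some step, coordinate $r+1$ is finite and increases by at least $2$, possibly to $\infty$. In the first model $pA_\tau^{-1}$ is integral, so $\SN(A_\tau M)\le\SN(pM)$ by (S1), and $\mathcal J$ is impossible.

In the second model, condition on a current state $\nu$ with $\nu_r=\infty>\nu_{r+1}$ and on the singular numbers $\ka$ of the next factor. Put $K=p^\ka U$ and $k=\min(\len(\ka),r+1)$. The kernel of $K$ contains the first $k$ columns of $U^{-1}$. With probability at least $(t;t)_\infty$, their projections to the first $r+1$ coordinates are independent modulo $p$. Given this, the projections span a $\GL_{r+1}(\Z_p)$-invariant random direct summand of rank $k$. It contains the standard basis vector $e_{r+1}$ modulo $p^2$ with probability
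\[
\frac{p^{2k}-p^k}{p^{2r+2}-p^{r+1}}\ge t^2w_r(\ka)^2 .
\]
On that event $Kv\equiv0\pmod{p^2}$ for some $v=e_{r+1}+\sum_{i>r+1}b_ie_i$. The module $p^\nu\Z_p^N$ is generated by $p^{\nu_{r+1}}v$ and $N-r-1$ other vectors. Its image under $K$ is therefore generated by $N-r-1$ vectors modulo $p^{\nu_{r+1}+2}$, and (S2) gives $\SN(Kp^\nu)_{r+1}\ge\nu_{r+1}+2$. Hence in the second model
\[
\Pr(\mathcal J)\ge1-\prod_{\tau}(1-c\,\E W_\tau^2)\ge1-\exp\Bigl(-c\sum_\tau\E W_\tau^2\Bigr).
\]
The triangle inequality completes the proof.
\end{proof}

\section{Constructing the convolution on $\cX$}\label{sec:conv}

A \emph{basic set} is a set $\{\nu:\nu_i\ge a_i\text{ for all }i\in S\}$, with $S\subset I$ finite and all $a_i$ finite. Basic sets are clopen, and by the Stone--Weierstrass theorem their indicators span a dense subspace of $C(\cX)$. We allow signatures to be indexed by any finite interval, and convolve them by relabeling. The following lemma says that convolution is local in the index.

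\begin{lemma}\label{lem:local}
Let $\la,\ka$ be signatures indexed by $[a,b]$, where $a\le0\le b$, and let $\cA$ be a basic set depending on indices in $[-k,k]\cap[a,b]$. If $a<-k$, deleting the index $a$ from both signatures changes $(\la*\ka)(\cA)$ by at most $Ct^{|a|-k}$. If $b>k$, deleting the index $b$ changes it by at most $Ct^{b-k}$.
\end{lemma}

\begin{proof}
Relabel the indices as $1,\dots,N$. We prove the first claim for any increasing event $\cA$ depending on the coordinates beyond $m=|a|-k$. Let $\zeta=(\infty,0,\dots,0)$, and let $\hat\la,\hat\ka$ be obtained by setting the first parts to $\infty$. By (S1), $\la\le\hat\la\preceq\la*\zeta$, and likewise for $\ka$. Hence
\[
\la*\ka\preceq\hat\la*\hat\ka\preceq\la*\ka*\zeta*\zeta .
\]
By Lemma~\ref{lem:step}(a), the outer measures differ by at most $Ct^m$ on $\cA$, and so the first two do as well.

The matrix $p^{\hat\la}Up^{\hat\ka}$ has zero first row and column. Its remaining block is $p^{\la_{>1}}U^-p^{\ka_{>1}}$, where $U^-$ is the lower right corner of $U$ of size $N-1$. The law of $U^-$ is invariant on both sides, so the singular numbers of this block have law $\la_{>1}*\ka_{>1}*\Law(\SN(U^-))$. The corank of $U^-$ modulo $p$ is at most $1$. By Lemma~\ref{lem:step}(a), dropping the last factor costs at most $Ct^m$, which proves the first claim.

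For the second claim, choose $d$ larger than the thresholds defining $\cA$. By \eqref{eq:trunc} we may assume that all parts of $\la$ and $\ka$ are at most $d$. Put $\la^\vee=(d-\la_N,\dots,d-\la_1)$, and likewise for $\ka$. If $M=p^\la Up^\ka$ has singular numbers $\nu$, then $p^{2d}M^{-1}$ has singular numbers $(2d-\nu_N,\dots,2d-\nu_1)$, and these have law $\la^\vee*\ka^\vee$. This reflection exchanges the first and last indices and turns the complement of $\cA$ into an increasing event. The first claim now applies.
\end{proof}

\begin{prop}\label{prop:conv}
For $\la,\ka\in\cX$, the weak limit $\la*\ka=\lim_J\la|_J*\ka|_J$ along finite intervals $J\uparrow I$ exists. Its bilinear extension to finite measures is jointly weakly continuous. If $\alpha_N,\beta_N$ are finite measures on $\Sig_N$ converging to $\alpha,\beta$, then
\begin{equation}\label{eq:cont}
\alpha_N*\beta_N\to\alpha*\beta .
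\end{equation}
\end{prop}

\begin{proof}
Let $\cA$ be a basic set depending on indices in $[-k,k]$, and let $J_m=[-m,m]\cap I$ with $m\ge k$. Summing the errors in Lemma~\ref{lem:local} gives
\[
\bigl|(\la|_J*\ka|_J)(\cA)-(\la|_{J_m}*\ka|_{J_m})(\cA)\bigr|\le Ct^{m-k}\qquad\text{for }J_m\subset J\subset I.
\]
So these probabilities converge uniformly on $\cX^2$. Since $\cX$ is compact, the limits define a probability measure. By \eqref{eq:trunc}, each approximating probability is locally constant in $(\la,\ka)$, and hence $(\la*\ka)(\cA)$ is continuous. The remaining claims follow from this continuity and the uniform convergence, applied with $J=I_N$.
\end{proof}

Every measure on $\cX$ is the limit of its restrictions to $I_N$. So $*$ on $\cX$ is commutative and associative with unit $\zero$, satisfies \eqref{eq:trunc}, and $\la*\ka$ is supported on $\{\nu\ge\la\}$.

\begin{lemma}\label{lem:fdd}
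Consider Markov processes on $\Sig_N$ whose initial states converge to $\mu$. Suppose that for all $T<T'$, the kernel from time $T$ to time $T'$ is convolution with a measure converging to $\sigma_{T'-T}$. Then the processes converge in finite-dimensional distribution to the Markov process started at $\mu$ with kernels $\nu\mapsto\nu*\sigma_T$.
\end{lemma}

\begin{proof}
Let $f\in C(\cX)$ and $\beta_N\to\beta$. The function $\nu\mapsto\int f\,d(\nu*\beta)$ is continuous. By \eqref{eq:cont} and compactness, its difference from $\int f\,d(\nu*\beta_N)$ tends to $0$ uniformly over $\nu\in\Sig_N$. Apply this to a product of test functions, one time after another, starting with the last.
\end{proof}

Let $\pi_T=\Law(\cS^\zero(T))$. By \eqref{eq:sea}, \eqref{eq:pi} and Lemma~\ref{lem:fdd}, the $\pi_T$ form a convolution semigroup and the sea $\cS^\mu$ has kernels $\nu\mapsto\nu*\pi_T$. After shifting indices and rescaling time, the clocks of index greater than $-m$ have total rate at most $p^m$. This has three consequences. First,
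\begin{equation}\label{eq:pilim}
\pi^N_{p^{r_N}T_N}\to\pi_T\qquad\text{whenever }T_N\to T.
\end{equation}
Second, for a probability measure $\alpha$ and a clopen set $\cA$ depending on indices greater than $-m$,
\begin{equation}\label{eq:lip}
|(\alpha*\pi_T)(\cA)-\alpha(\cA)|\le p^mT.
\end{equation}
Third, starting from $\zero$, coordinate $i$ can be positive only after both coordinates $i-1$ and $i$ have moved, which takes two rings. So for fixed $i$,
\begin{equation}\label{eq:two}
\pi_T(\ka_i>0)=O(T^2)\qquad\text{as }T\to0.
\end{equation}
We also note that $\pi_T\ne\delta_\zero$ for $T>0$. Otherwise $\cS^\mu(T)=\mu$ almost surely for every $\mu$, whereas if $\mu_{-1}=\infty$ and $\mu_0=0$, coordinate $0$ has moved once its clock has rung.

\section{Constructing and identifying $\cS^{\mu,\Gamma}$}\label{sec:levy}

For $k\ge0$ let $\cX_k=\{\ka:\ka_{-k}>0\}$. These clopen sets increase to $\cX\setminus\{\zero\}$, and $w\ge t^k$ on $\cX_k$. On $\Sig_N$ we have
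\begin{equation}\label{eq:ww}
|w_{r_N}-w|\le t^{r_N}.
\end{equation}
For a finite measure $\eta$, let $\CP(\eta)=e^{-\eta(\cX)}\sum_{j\ge0}\eta^{*j}/j!$, so that $\CP(\eta+\eta')=\CP(\eta)*\CP(\eta')$.

\begin{defi}\label{def:levy}
Given a finite measure $\Gamma$ on $\cX$, put $\gamma=\Gamma(\{\zero\})$ and $\eta_k=w^{-1}\Gamma|_{\cX_k}$, and define
\[
\sigma^\Gamma_T=\lim_{k\to\infty}\pi_{\gamma T}*\CP(T\eta_k).
\]
The process $\cS^{\mu,\Gamma}$ is the Markov process started at $\mu$ with kernels $\nu\mapsto\nu*\sigma_T^\Gamma$.
\end{defi}

The limit exists because the measure of each basic set increases with $k$. By continuity of $*$, the $\sigma_T^\Gamma$ form a convolution semigroup. All statements about limits in $N$ below also hold along subsequences, with the same proofs.

\begin{lemma}\label{lem:occurs}
For every finite measure $\Gamma$ on $\cX$ there are $\rho_N$ and $c_N\to\infty$ with $\Gamma_N\to\Gamma$.
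\end{lemma}

\begin{proof}
Send $\ka$ to $\ka|_{I_N}$ if this is nonzero, and to $\omega$ otherwise. These maps converge pointwise to the identity, so the pushforwards $\Gamma_N$ of $\Gamma$ converge to $\Gamma$. Take $c_N=Np^{r_N}$. Since $w_{r_N}\ge t^{r_N}$ away from $0$, the measure $(c_Nw_{r_N})^{-1}\Gamma_N$ has mass at most $1$ for large $N$. Put the remaining mass at $0$ to obtain $\rho_N$.
\end{proof}

\begin{prop}\label{prop:limit}
If $\Gamma_N\to\Gamma$ and $n_N/c_N\to T$, then $\rho_N^{*n_N}\to\sigma^\Gamma_T$. Moreover, for every finite $\Gamma$ and every clopen set $\cA$ not containing $\zero$,
\begin{equation}\label{eq:small}
\lim_{T\to0}T^{-1}\sigma^\Gamma_T(\cA)=\int_\cA w^{-1}\,d\Gamma .
\end{equation}
\end{prop}

\begin{proof}
Let $\cA$ be any clopen set. It depends on finitely many indices, all greater than $-m$ for some $m\ge1$. Fix $k\ge m$ and put $\gamma_k=\Gamma(\cX\setminus\cX_k)$, which decreases to $\gamma$. Write
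\[
\rho_N=\beta_N+(1-\epsilon_N)\alpha_N,
\]
where $\beta_N$ is the restriction of $\rho_N$ to $\cX_k$ and $\epsilon_N$ is its mass. By \eqref{eq:ww}, $c_N\beta_N\to\eta_k$. In particular $\epsilon_N\to0$ and $c_N\int w_{r_N}d\alpha_N\to\gamma_k$. With $n=n_N$, commutativity gives
\[
\rho_N^{*n}=\sum_{j=0}^n\binom nj(1-\epsilon_N)^{n-j}\,\beta_N^{*j}*\alpha_N^{*(n-j)} .
\]
For fixed $j$, \eqref{eq:cont} shows that $\binom nj(1-\epsilon_N)^{n-j}\beta_N^{*j}$ converges to the $j$th term of $\CP(T\eta_k)$. The masses of these limits sum to $1$, so the sum may be treated term by term.

Apply Theorem~\ref{thm:tv} to the $n-j$ factors $\alpha_N$, with $r=r_N-m$. On the support of $\alpha_N$ we have $w_{r_N}\le t^k$ and $w_r=p^mw_{r_N}$. So, whatever the initial condition, $\alpha_N^{*(n-j)}$ may be replaced by $\pi^N_\theta$ with $\theta=p^{r_N}(\gamma_kT+o(1))$. The cost on $\cA$ is at most $Cp^{2m}t^k\gamma_kT+o(1)$. Using \eqref{eq:pilim} and then \eqref{eq:lip}, we obtain
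\begin{equation}\label{eq:approx}
\limsup_{N\to\infty}\bigl|\rho_N^{*n_N}(\cA)-(\pi_{\gamma T}*\CP(T\eta_k))(\cA)\bigr|\le T\delta_k,
\end{equation}
where $\delta_k=Cp^{2m}t^k\gamma_k+p^m(\gamma_k-\gamma)\to0$. Letting $k\to\infty$ proves the first claim.

By Lemma~\ref{lem:occurs}, it follows that for every $\Gamma$ the bound \eqref{eq:approx} holds with $\sigma_T^\Gamma$ in place of $\rho_N^{*n_N}$. If $\zero\notin\cA$, compactness gives $\cA\subset\cX_k$ for all large $k$. For such $k$, \eqref{eq:lip} and \eqref{eq:two} yield
\[
(\pi_{\gamma T}*\CP(T\eta_k))(\cA)=T\int_\cA w^{-1}d\Gamma+O(T^2).
\]
Divide by $T$, let $T\to0$, and then let $k\to\infty$ to get \eqref{eq:small}.
\end{proof}

\begin{lemma}\label{lem:infinite}
If $\Gamma_N(\cX)\to\infty$, then $\rho_N^{*\lfloor c_N\rfloor}$ converges to the point mass at $(\infty)_{i\in I}$.
\end{lemma}

\begin{proof}
Fix $d\ge1$ and $i\in I$, and put $n=\lfloor c_N/d\rfloor$. Since $w_{r_N+i}\ge t^{|i|}w_{r_N}$, Lemma~\ref{lem:char} with $m=r_N+i-1$ gives
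\[
(t;t)_\infty\,\rho_N^{*n}(\len< r_N+i)\le\exp\bigl(-t^{|i|}n\,\Gamma_N(\cX)/c_N\bigr)\to0 .
\]
So every limit point of $\rho_N^{*n}$ is supported on signatures with all parts at least $1$. A convolution of $d$ such signatures has all parts at least $d$, since this holds for their restrictions to any finite interval. By \eqref{eq:cont}, every limit point of $\rho_N^{*\lfloor c_N\rfloor}$ is supported on signatures with all parts at least $d$, and $d$ is arbitrary.
\end{proof}

To recover $\Gamma$ from a single time we need to cancel a factor from a convolution. The starting point is that for all $\la\in\cX$ and $m\ge1$,
\begin{equation}\label{eq:lazy}
(\la*\sigma_T^\Gamma)\bigl(\nu_i=\la_i\text{ for all }i>-m\bigr)\ge\exp\bigl(-p^mT\,\Gamma(\cX)\bigr)>0 .
\end{equation}
Indeed, take $\rho_N$ from Lemma~\ref{lem:occurs} and $n_N=\lfloor c_NT\rfloor$. By Lemma~\ref{lem:step}(a), the corresponding probability for $\la|_{I_N}*\rho_N^{*n_N}$ is at least $(1-p^m\Gamma_N(\cX)/c_N)^{n_N}$. Equality at finitely many indices is a closed condition, so the bound passes to the limit for each finite set of indices, and then to all of them.

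\begin{lemma}\label{lem:cancel}
Let $\sigma$ be a nonempty finite sum of measures of the form $\sigma_T^\Gamma$, let $\xi$ be a finite signed measure on $\cX$, and let $d\ge1$. If $F_d(\xi*\sigma)=0$, then $F_d\xi=0$.
\end{lemma}

\begin{proof}
For $m\ge1$, let $\zeta^m\in\cX$ equal $\infty$ at the indices $i\le-m$ and $0$ elsewhere. Put $\xi_m=F_d(\xi*\zeta^m)$. By \eqref{eq:trunc} and commutativity, $F_d(\xi_m*\sigma)=0$.

The measure $\xi_m$ lives on the set of $\nu$ with all parts at most $d$ and $\nu_{-m}=d$. Such a $\nu$ is determined by the $d$ numbers
\[
\sup\{i:\nu_i\ge a\}\in\{-m,-m+1,\dots,\infty\},\qquad1\le a\le d.
\]
So this set is countable and has no infinite strictly decreasing chain. If $\xi_m\ne0$, it therefore has a minimal atom $\la$. Since convolution never decreases a signature,
\[
F_d(\xi_m*\sigma)(\{\la\})=\xi_m(\{\la\})\cdot F_d(\la*\sigma)(\{\la\}).
\]
This is nonzero by \eqref{eq:lazy}, a contradiction. Thus $\xi_m=0$ for all $m$. As $\zeta^m\to\zero$, continuity of $*$ gives $F_d\xi=0$.
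\end{proof}

\begin{prop}\label{prop:unique}
If $d\ge1$ and $F_d\sigma_1^\Gamma=F_d\sigma_1^{\Gamma'}$, then $F_d\Gamma=F_d\Gamma'$.
\end{prop}

\begin{proof}
We have
\[
\sigma^\Gamma_{2T}-\sigma^{\Gamma'}_{2T}=(\sigma^\Gamma_T-\sigma^{\Gamma'}_T)*(\sigma^\Gamma_T+\sigma^{\Gamma'}_T).
\]
By Lemma~\ref{lem:cancel} and induction, $F_d\sigma_T^\Gamma=F_d\sigma_T^{\Gamma'}$ for $T=1,\frac12,\frac14,\dots$. Apply \eqref{eq:small} to the preimages under $F_d$ of clopen sets not containing $\zero$. Since $w\circ F_d=w$, this shows that $F_d\Gamma$ and $F_d\Gamma'$ agree away from $\zero$.

Their masses at $\zero$ are $\gamma=\Gamma(\{\zero\})$ and $\gamma'=\Gamma'(\{\zero\})$, and we may assume $\gamma'\ge\gamma$. Definition~\ref{def:levy} and \eqref{eq:trunc} now give $F_d\sigma_1^{\Gamma'}=F_d(\pi_{\gamma'-\gamma}*\sigma_1^\Gamma)$. Lemma~\ref{lem:cancel} yields $F_d\pi_{\gamma'-\gamma}=\delta_\zero$. Hence $\pi_{\gamma'-\gamma}=\delta_\zero$, and $\gamma'=\gamma$.
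\end{proof}

\section{Deducing Theorems \ref{thm:sea} and \ref{thm:levy}}\label{sec:deduce}

\begin{proof}[Proof of Theorem~\ref{thm:levy}]
The kernel of $\Lambda^{(N)}$ from time $T$ to time $T'$ is convolution with $\rho_N^{*n}$, where $n=\lfloor c_NT'\rfloor-\lfloor c_NT\rfloor$. So (i) follows from Proposition~\ref{prop:limit} and Lemma~\ref{lem:fdd}. Part (iii) follows from Lemma~\ref{lem:occurs} and Proposition~\ref{prop:unique}, because a measure on $\cX$ is determined by its images under all the $F_d$.

In (ii), the masses $\Gamma_N(\cX)$ are bounded by Lemma~\ref{lem:infinite}. Since $\cX$ is compact, the sequence $\Gamma_N$ is relatively compact. For each limit point $\Gamma$, the given limit law equals $\sigma_1^\Gamma$ by Proposition~\ref{prop:limit}. By (iii) there is only one limit point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sea}]
By \eqref{eq:ww}, condition (a) says that $\Gamma_N(\cX)\to1$ and $\int w\,d\Gamma_N\to0$. This is equivalent to $\Gamma_N\to\delta_\zero$. Since $\sigma_T^{\delta_\zero}=\pi_T$, Theorem~\ref{thm:levy}(i) gives (a)$\Rightarrow$(b).

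Condition (c) says exactly that $F_1\rho_N^{*\lfloor c_N\rfloor}\to F_1\pi_1$. It follows from (b) by taking $B^{(N)}$ Haar in $\GL_N(\Z_p)$.

Finally, assume (c). By \eqref{eq:lazy} we have $\pi_1(\ka_0=0)>0$, so Lemma~\ref{lem:infinite} shows that the masses $\Gamma_N(\cX)$ are bounded. Any limit point $\Gamma$ satisfies $F_1\sigma_1^\Gamma=F_1\sigma_1^{\delta_\zero}$ by Proposition~\ref{prop:limit}, and hence $F_1\Gamma=\delta_\zero$ by Proposition~\ref{prop:unique}. The only preimage of $\zero$ under $F_1$ is $\zero$, so $\Gamma=\delta_\zero$. This proves (a).
\end{proof}

\end{document}
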